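\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
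\DeclareMathOperator{\OR}{OR}

\begin{document}

\title{Rayleigh Measures and the Limits of Negative Association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea, Br\"and\'en and Liggett proved that strongly Rayleigh measures are negatively associated. We extend their theorem to all Rayleigh measures whose covariance matrices, taken over all external fields, are diagonally dominant with respect to one common weight vector. Pemantle conjectured that the Rayleigh property alone is enough. We disprove this conjecture, and with it a conjecture of Kahn and Neiman on the Feder-Mihail property. We also show that no condition of bounded order suffices: for every $r$ there is a measure that is not negatively associated, although under every external field it satisfies all negative association inequalities in which one of the two functions depends on at most $r$ coordinates. The counterexamples can be chosen with Lorentzian homogenizations.
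\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Let $E$ be a finite set and let $\mu$ be a probability measure on $\{0,1\}^E$, with coordinate variables $X_j$, $j\in E$. An \emph{external field} $z\in(0,\infty)^E$ turns $\mu$ into the probability measure $\mu^z(x)\propto\mu(x)\prod_j z_j^{x_j}$. One calls $\mu$ \emph{Rayleigh} if
\begin{equation*}
\Cov_{\mu^z}(X_i,X_j)\le 0\tag*{(R)}
\end{equation*}
for all $i\ne j$ and all $z$, and \emph{negatively associated} if
\begin{equation*}
\Cov_\mu(f,f')\le 0\tag*{(NA)}
\end{equation*}
for all increasing functions $f,f'$ that depend on disjoint sets of coordinates. If the sign in (R) is reversed, the FKG theorem \cite{FKG} passes from pairs of coordinates to arbitrary increasing functions. In his program for a theory of negative dependence, Pemantle \cite{P} conjectured that the same passage is possible here, that is, that (R) implies (NA).

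Feder and Mihail \cite{FM} had established this for measures with a homogeneous generating polynomial. Borcea, Br\"and\'en and Liggett \cite{BBL} proved it for \emph{strongly Rayleigh} measures, whose generating polynomial is stable, and more generally for projections of homogeneous Rayleigh measures. The conjecture also holds for exchangeable \cite{P} and almost exchangeable \cite{BBL,KN} measures. Kahn and Neiman \cite{KN} reduced it to the existence of a coordinate of positive influence for each increasing event (see also \cite{DJR}), and conjectured that Rayleigh measures always have one. Competing urn models were once candidates for a counterexample to the version without external fields, but they were ruled out by Chan \cite{Chan}. Recently Su and Hu \cite{SH} answered a related question of Dubhashi and Ranjan \cite{DR} by showing that negative regression does not imply negative association. To our knowledge, the conjectures whose hypotheses are imposed under all external fields have remained open.

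In \S\ref{s3} we enlarge the class of measures for which (R) implies (NA). The covariance matrix of a Rayleigh measure of full support is, for each field, diagonally dominant with respect to some positive weight vector. We prove that negative association follows as soon as one vector serves for all fields. This covers the strongly Rayleigh measures and all projections of homogeneous Rayleigh measures, and it also covers measures outside these classes, such as mean-field antiferromagnets with unequal weights. The proof uses no information on zeros of polynomials.

In \S\ref{s4} we show that the extra hypothesis cannot simply be dropped: Pemantle's conjecture is false. We construct a Rayleigh measure in which one coordinate is positively correlated with an increasing event determined by the others. The event says that each of $k$ disjoint triples of coordinates contains a one.

In \S\ref{s5} we show that the conjecture cannot be repaired by testing increasing functions of a bounded number of coordinates against arbitrary ones. The first case of this result separates the two remaining properties that Pemantle conjectured to be equivalent. We also show that the counterexamples can be taken Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}. Thus the Rayleigh and Lorentzian conditions, both of which relax stability, are insufficient even in combination. The formal statements are collected in \S\ref{s22}.

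\section{Negative Dependence Properties and Pemantle's Conjectures}\label{s2}

We first fix terminology, which follows \cite{BBL,KN,P}, and then state the conjectures and our answers.

\subsection{Basic Notions}\label{s21}

We write $X_R=\sum_{j\in R}X_j$ for $R\subseteq E$, and $g_\mu(z)=\sum_x\mu(x)\prod_jz_j^{x_j}$ for the generating polynomial of $\mu$. To \emph{reweight} a measure by a non-negative function is to multiply by that function and normalize. A \emph{conditioning} of $\mu$ is obtained by fixing the values of some coordinates (possibly none), on an event of positive probability. Every conditioning is a limit of measures $\mu^z$. An event is \emph{non-trivial} if neither it nor its complement is empty. Log-concave sequences are understood to have no internal zeros.

\begin{definition}
The measure $\mu$ is \emph{p-NC} if $\Cov_\mu(X_i,X_j)\le0$ for all $i\neq j$. It is \emph{CNA} if all its conditionings are NA, and \emph{CNA+} if $\mu^z$ is CNA for all $z$. It is \emph{PHR} if it is a projection of a Rayleigh measure with a homogeneous generating polynomial.
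\end{definition}

Pemantle's properties h-NLC and h-NLC+ are equivalent, respectively, to ``all conditionings are p-NC'' and to the Rayleigh property \cite[Proposition 2]{KN}.

\begin{definition}
Let $r\ge1$. The measure $\mu$ is NA$_r$+ if $\Cov_{\mu^z}(f,f')\le0$ for all $z$ and all increasing $f,f'$ that depend on disjoint sets of coordinates, one of which has at most $r$ elements.
\end{definition}

For measures of full support, NA$_1$+ is Pemantle's property JNRD+, that is, joint negative regression dependence (JNRD) under all fields.

\begin{definition}
Let $v\in(0,\infty)^E$. The measure $\mu$ is \emph{$v$-dominant} if
\[
\Cov_\mu\Big(X_j,\sum_{i\in E}v_iX_i\Big)\ge0\quad\text{for all }j\in E.
\]
\end{definition}

For a p-NC measure this says that the covariance matrix $\Sigma$ is diagonally dominant with weights $v$. If $\mu$ is p-NC and has full support, then $\Sigma$ is positive definite with non-positive off-diagonal entries. Its inverse is therefore entrywise non-negative, and $\mu$ is $v$-dominant for $v=\Sigma^{-1}\one$.

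For a measure of full support and non-trivial events $\cA,\cB$ we use the \emph{odds ratio}
\[
\OR_\mu(\cA,\cB)=\frac{\mu(\cA\cap\cB)\,\mu(\cA^c\cap\cB^c)}{\mu(\cA\cap\cB^c)\,\mu(\cA^c\cap\cB)},
\]
in which $X_j$ stands for the event $\{X_j=1\}$. Negative correlation means that the odds ratio is at most $1$. We call $\mu$ \emph{strictly Rayleigh} if it has full support and there is $c>0$ with $\OR_{\mu^z}(X_i,X_j)\le e^{-c}$ for all $i\ne j$ and all $z$.

\subsection{Conjectures and Answers}\label{s22}

The following statements are Conjectures 2 and 3 of \cite{P}; see also \cite[Conjecture 2.6]{BBL} and \cite[Conjecture 3]{KN}.

\begin{conjecture}\label{c-pem}
\textup{(a)} The properties CNA+, JNRD+ and h-NLC+ are equivalent.
\textup{(b)} Each of h-NLC and h-NLC+ implies NA.
\end{conjecture}

Our positive result contains \cite[Theorems 4.9 and 4.10]{BBL}, which say that strongly Rayleigh measures and PHR measures are CNA+.

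\begin{theorem}\label{t-dom}
Let $v\in(0,\infty)^E$.
\begin{itemize}
\item[(a)] If every conditioning of $\mu$ is p-NC and $v$-dominant, then $\mu$ is CNA.
\item[(b)] If $\mu$ is Rayleigh and $\mu^z$ is $v$-dominant for every $z$, then $\mu$ is CNA+.
\end{itemize}
\end{theorem}

The next two theorems refute every part of Conjecture \ref{c-pem}.

\begin{theorem}\label{t-ray}
There are a Rayleigh measure $\mu$ of full support, a coordinate $e$, and an increasing event $\cU$ not depending on $e$, such that $\Cov_\mu(X_e,\one_{\cU})>0$.
\end{theorem}

\begin{theorem}\label{t-order}
For every $r\ge1$ there is a measure $\mu$ of full support that is NA$_r$+ but not NA.
\end{theorem}

\begin{theorem}\label{t-lor}
The measures in Theorems \ref{t-ray} and \ref{t-order} can be chosen so that the homogenization $z_0^d\,g_\mu(z/z_0)$ is Lorentzian for all sufficiently large $d$.
\end{theorem}

In particular, both implications in
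\[
\text{CNA+}\Longrightarrow\text{JNRD+}\Longrightarrow\text{Rayleigh/h-NLC+}
\]
are strict, and so are the corresponding implications without external fields.

A measure is \emph{FM+} if, under every field and conditioning, each increasing event is non-negatively correlated with some remaining coordinate. Rayleigh measures that are FM+ are negatively associated \cite[Theorem 13]{KN}. Hence Theorem \ref{t-ray} also disproves \cite[Conjecture 15(a)]{KN}, according to which all Rayleigh measures are FM+.

\section{Negative Association for Diagonally Dominant Measures}\label{s3}

In this section we prove Theorem \ref{t-dom}. The induction in \S\ref{s31} is standard. The new step is Proposition \ref{p-infl}, which supplies the coordinate of positive influence that homogeneity supplies in \cite{FM}.

\subsection{The Feder-Mihail Induction}\label{s31}

We will use the identity
\begin{equation}\label{e-total}
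\Cov(f,f')=\EE\big[\Cov(f,f'\mid X_j)\big]+\frac{\Cov(f,X_j)\Cov(f',X_j)}{\Var(X_j)},
\end{equation}
where the last term is omitted if $X_j$ is almost surely constant. The following lemma is a form of the argument in \cite{FM}; compare \cite[Theorem 1.3]{P} and \cite[Theorem 13]{KN}.

\begin{lemma}\label{l-fm}
Let $R\subseteq E$ and let $f,f'$ be functions, with $f'$ depending only on $R$. Suppose that every conditioning $\nu$ of $\mu$ on a set $R_0\subsetneq R$ satisfies
\begin{itemize}
\item[(i)] $\Cov_\nu(f,X_j)\le0$ for all $j\in R\setminus R_0$, and
\item[(ii)] $\Cov_\nu(f',X_j)\ge0$ for some $j\in R\setminus R_0$.
\end{itemize}
Then $\Cov_\mu(f,f')\le0$.
\end{lemma}

\begin{proof}
If $R=\emptyset$ then $f'$ is constant. Otherwise take $j$ as in (ii) for $\nu=\mu$. The first term in \eqref{e-total} is non-positive by induction on $|R|$, and the second by (i) and (ii).
\end{proof}

\subsection{Dominance Implies Negative Association}\label{s32}

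Put $L_R=\sum_{j\in R}v_jX_j$.

\begin{proposition}\label{p-infl}
Suppose that every conditioning of $\mu$ is p-NC and $v$-dominant. If $f$ is increasing and depends only on $R$, then $\Cov_\mu(f,L_R)\ge0$.
\end{proposition}

\begin{proof}
The hypothesis passes to conditionings, and we use induction on $|R|$. The case $|R|\le1$ is clear, and constant coordinates may be removed from $R$. So let $|R|\ge2$ and $\Var(X_j)>0$ for all $j\in R$. Set
\[
c_j=\Cov(f,X_j),\qquad t_j=\frac{\Cov(X_j,L_R)}{\Var(X_j)},\qquad \Delta=\Cov(f,L_R)=\sum_{j\in R}v_jc_j .
\]
Negative correlation gives $\Cov(X_j,L_E)\le\Cov(X_j,L_R)\le v_j\Var(X_j)$. By dominance we get $0\le t_j\le v_j$. By \eqref{e-total} and the induction hypothesis, $\Delta\ge c_jt_j$ for every $j\in R$.

Suppose that $\Delta<0$. Then every $c_j$ is negative, so $v_jc_j\le t_jc_j\le\Delta$. Summing over $R$ gives $\Delta\le|R|\Delta$, which is impossible.
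\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dom}]
In (a) it is enough to prove NA, since the hypothesis passes to conditionings. By Proposition \ref{p-infl}, condition (ii) of Lemma \ref{l-fm} holds for every increasing $f'$ depending only on $R$. Apply the lemma first with $f=X_e$, $e\notin R$, for which (i) is the p-NC property. This shows that, in every conditioning of $\mu$, each coordinate is negatively correlated with every increasing function of the others. So (i) holds for every increasing $f$ that does not depend on $R$, and a second application of the lemma gives NA.

In (b), the p-NC and dominance inequalities pass to limits of fields. Hence (a) applies to each $\mu^z$.
\end{proof}

\subsection{Consequences and Examples}\label{s33}

The case $v=\one$ has a simple form in terms of polynomials.

\begin{corollary}\label{c-hom}
Let $g(z_0,z)=z_0^{|E|}g_\mu(z/z_0)$. If $\partial_ig\,\partial_jg\ge g\,\partial_i\partial_jg$ on the positive orthant for all distinct $i,j\in E\cup\{0\}$, then $\mu$ is CNA+. This hypothesis holds for every PHR measure.
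\end{corollary}

\begin{proof}
For $i,j\in E$ the inequalities are (R). For $i=0$ they express $\one$-dominance under all fields, because
\[
(z_0\partial_0)(z_j\partial_j)\log g=-\Cov_{\mu^{z/z_0}}(X_j,X_E).
\]
If $\mu$ is the projection of a homogeneous Rayleigh measure on $E\cup E'$, then $\Cov(X_j,X_E)=-\Cov(X_j,X_{E'})\ge0$ under every field on $E$.
\end{proof}

Strongly Rayleigh measures are PHR by \cite[Theorem 4.2]{BBL}. The following example shows that Theorem \ref{t-dom} applies to a strictly larger class than PHR.

\begin{example}\label{ex-cw}
Let $v\in(0,\infty)^E$ and $\beta>0$ satisfy $\beta\sum_jv_j^2\le2$, and let $\mu(x)\propto\exp(-\beta(v\cdot x)^2)$. We claim that $\mu$ is Rayleigh and $v$-dominant under all fields, and hence CNA+.

Fix $z$. For $I\subsetneq E$ put
\[
F_I(t)=\sum_{x\in\{0,1\}^I}e^{-\beta(t+v\cdot x)^2}\prod_{j\in I}z_j^{x_j}.
\]
Then $(\log F_I)''=-2\beta+4\beta^2\Var(L_I)$, where the variance is taken in a model of the same kind on $I$, with some field. By induction on $|E|$ that model is p-NC. Thus $\Var(L_I)\le\frac14\sum_jv_j^2\le1/(2\beta)$, and $F_I$ is log-concave. For $I=E\setminus\{i,j\}$ we obtain $F_I(0)F_I(v_i+v_j)\le F_I(v_i)F_I(v_j)$, which is (R). For $I=E\setminus\{j\}$ we see that $\EE[L_E\mid X_j=b]=-(\log F_I)'(bv_j)/(2\beta)$ increases with $b$, which is dominance.

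Now take $E=\{0,\dots,m\}$, $v=(\sqrt m,1,\dots,1)$, $\beta=1/m$, and $\log z_j=1$ for $j\ge1$. Given $X_0=b$, the variable $U=(X_1+\dots+X_m-m/2)/\sqrt m$ has its law under fair coin tossing, reweighted by $e^{-U^2-2bU}$. By the central limit theorem its mean tends to $-b/3$. Hence $\Cov(X_0,X_E)<0$ for large $m$, and $\mu$ is not PHR.
\end{example}

\begin{remark}
Random-cluster measures with $q<1$ are conjectured to be NA \cite[Conjecture 11]{KN}; see \cite{CR,TZ} for recent work on their pairwise correlations. Theorem \ref{t-dom} reduces this conjecture to two inequalities for weighted graphs. One is the negative correlation of two edges. The other says that edge probabilities do not decrease when all weights are multiplied by a common factor larger than one. We do not prove either of them.
\end{remark}

\section{A Rayleigh Measure That Is Not Negatively Associated}\label{s4}

We now prove Theorem \ref{t-ray}. The construction depends on an integer $r\ge1$ that matters only in \S\ref{s5}; for this section one may take $r=1$. As in the counterexamples on rank sequences in \cite{BBL,KN}, a change in one coordinate will have a large effect on the sum of many others.

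\subsection{The Construction}\label{s41}

For $w\in(0,\infty)^3$ let $e_y=e_y(w)$ be the elementary symmetric polynomials, and put $\rho(w)=1/(e_1+e_2+e_3)$. Let $\sigma_w$ be the law on $\{0,1,2\}$ with masses $\rho e_1,\rho e_2,\rho e_3$, and let $\tau(w)\le1$ be its variance.

\begin{lemma}\label{l-block}
The function $\tau-\rho/2$ attains its supremum $M$ at some $w_*\in(0,\infty)^3$, and $M>1/2$.
\end{lemma}

\begin{proof}
Let $Y$ be a sum of three independent Bernoulli variables with means $p_j=w_j/(1+w_j)$. Then $\rho=\PP(Y=0)/\PP(Y\ge1)$ and $\tau=\Var(Y\mid Y\ge1)$. Both extend continuously to $p\in[0,1]^3\setminus\{0\}$, and $\rho\to\infty$ as $p\to0$. If some $p_j=1$ then $\tau\le1/2$, and if some $p_j=0$ then $\tau\le1/4$. But at $w=(2,2,2)$ we have $\tau-\rho/2=\frac{90}{169}-\frac1{52}>\frac12$.
\end{proof}

Write $\rho_*=\rho(w_*)$ and $\tau_*=\tau(w_*)$, so that $0<\rho_*<1$. Fix the constants
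\begin{gather*}
a=\frac1{100r^3},\qquad B=\frac1a+2\sum_{j\ge1}j^2e^{-aj(j-1)},\\
C=\frac{20}{\rho_*},\qquad D=12BC,\qquad\gamma=CM+1 .
\end{gather*}
We will choose an integer $k$ large and then $\eps>0$ small. Put $\theta=C/k$. Constants in $O(\cdot)$ depend only on $r$, while $o(1)$ refers to $\eps\to0$ with $k$ fixed.

Let $E$ consist of $k$ disjoint \emph{blocks} of three coordinates, and let $Y_i$ be the number of ones in block $i\in[k]$. For $I\subseteq[k]$ set
\[
N_I=\#\{i\in I:Y_i=0\},\qquad S_I=\sum_{i\in I}(Y_i-1)_+ .
\]
Thus $N=N_{[k]}$ counts the empty blocks, and $S=S_{[k]}$ lies in $[0,2k]$. Define
\begin{equation}\label{e-Q}
W(m,s)=\exp(-am^2+\theta ms-B\theta^2s^2),\qquad Q(x)\propto\eps^{N}W(N,S).
\end{equation}
Define also the positive function
\begin{equation}\label{e-h}
h=h_0+\frac{D\theta^2}{2\eps}\,h_1,
\end{equation}
where
\begin{align*}
h_0&=e^{-D\theta S}(1+D\theta\gamma N),\\
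h_1&=\one_{\{N\ge2\}}\,e^{-D\theta S}\,\frac{W(N-1,S)}{W(N,S)}=\one_{\{N\ge2\}}\,e^{a(2N-1)-(D+1)\theta S}.
\end{align*}
Let $z_*$ be the field that equals $w_*$ on each block. The event $\cU=\{N=0\}$ is increasing.

\begin{proposition}\label{p-key}
If $k$ is sufficiently large and $\eps$ is sufficiently small in terms of $k$, then
\begin{itemize}
\item[(i)] $Q$ is strictly Rayleigh;
\item[(ii)] $\EE_{Q^z}[h\mid X_j=1]\le\EE_{Q^z}[h\mid X_j=0]$ for all $j\in E$ and all $z$;
\item[(iii)] $\EE_{Q^{z_*}}[h\mid\cU]>\EE_{Q^{z_*}}[h\mid\cU^c]$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t-ray}]
Add a coordinate $e$ to $E$, and for small $\eta>0$ let
\begin{equation}\label{e-mu}
\mu(x,x_e)\propto Q^{z_*}(x)\,\big(1+\eta x_eh(x)\big).
\end{equation}
Under any field, the projection of $\mu$ to $E$ is some $Q^z$ reweighted by a function with values in $[1,1+\eta\max h]$. So by (i), two coordinates in $E$ are negatively correlated under all fields once $\eta$ is small enough. For a non-trivial event $\cA$ depending only on $E$, the odds ratio of $X_e$ and $\cA$ equals
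\[
\frac{1+\eta\,\EE_{Q^z}[h\mid\cA]}{1+\eta\,\EE_{Q^z}[h\mid\cA^c]} .
\]
By (ii) this is at most $1$ for $\cA=\{X_j=1\}$ and every $z$, so $\mu$ is Rayleigh. By (iii) it exceeds $1$ for $\cA=\cU$ and $z=z_*$.
\end{proof}

Here is the idea behind Proposition \ref{p-key}; it is not used in the proof. An empty block raises $S$ by about $\theta\Var(S)$, and this lowers the mean of $h$. To keep (ii) we compensate, in part through $h_1$, which rewards a second empty block. A pair of empty blocks enters the inequality (ii) for each of its two members, but it enters $\cU^c$ only once. So only half of this compensation reaches (iii). A field can remove the compensation by suppressing empty blocks, but by Lemma \ref{l-block} it then also lowers $\Var(S)$.

\subsection{Preliminary Estimates}\label{s42}

Part (c) of the next lemma is a standard fact from total positivity \cite{Kar}.

\begin{lemma}\label{l-est}
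\textup{(a)} Take a log-concave law with finite support in $\{0,1,\dots\}$ and reweight it by $m\mapsto e^{-am^2+tm}$, $t\in\RR$. The second moment of the new law about any of its modes is at most $B$. In particular its variance is at most $B$, and its mean is $B$-Lipschitz in $t$.

\textup{(b)} Let $T$ be a sum of at most $k$ independent $\{0,1,2\}$-valued variables, and put $\Phi(t)=\EE\exp(t\theta T-B\theta^2T^2)$. Then $(\log\Phi)''(t)=O(1/k)$ for all real $t$, and
\[
(\log\Phi)''(t)=\theta^2\big(\Var(T)+O(\sqrt k)\big)\quad\text{for }|t|\le D+1 .
\]

\textup{(c)} Let $p$ be a finitely supported log-concave law on $\ZZ$. If all $2\times2$ minors of a kernel $K(y,y')$ are positive (respectively, negative), then the same holds for $(x,y')\mapsto\sum_yp(y-x)K(y,y')$. Convolution with $p$ preserves strict log-concavity of positive sequences on $\ZZ$.
\end{lemma}

\begin{proof}
(a) The ratio of consecutive masses drops by a factor of at least $e^{2a}$ at each step. Hence the mass at distance $j$ from a mode is at most $e^{-aj(j-1)}$. The derivative of the mean in $t$ is the variance.

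(b) Let $\bar T=T-\EE T$, so that $\EE|\bar T|^q=O(k^{q/2})$ for $q\le3$. For $|t|\le D+1$ the function $\xi\mapsto t\xi-B\xi^2$ is $O(1)$-Lipschitz on $[0,2C]$. So the weight $\exp(t\theta T-B\theta^2T^2)$, divided by its value at $\EE T$, has the form $\omega=1+O(\theta|\bar T|)$. It follows that
\[
\EE\omega=1+O(k^{-1/2}),\qquad\EE[\bar T\omega]=O(1),\qquad\EE[\bar T^2\omega]=\Var(T)+O(\sqrt k).
\]
This proves the second assertion, since $(\log\Phi)''$ is $\theta^2$ times the reweighted variance. For arbitrary $t$, absorb $e^{t\theta T}$ into the laws of the summands and apply the case $t=0$.

(c) The $2\times2$ minors of $p(y-x)$ are non-negative, and any two rows have a positive one. Apply the Cauchy-Binet formula. A positive sequence $u$ is strictly log-concave exactly when the kernel $u(y+y')$ has negative $2\times2$ minors.
\end{proof}

Let a field $z$ have restriction $w_i$ to block $i$. Define the \emph{reference laws}
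\[
\pi_i(y)\propto\eps^{\one_{\{y=0\}}}e_y(w_i),\qquad y=0,1,2,3 .
\]
Under $Q^z$, the law of $(Y_1,\dots,Y_k)$ is $\bigotimes_i\pi_i$ reweighted by $W(N,S)$. For $I\subseteq[k]$ and any laws $\pi_i$ on $\{0,1,2,3\}$, let $\EE_\pi$ and $\PP_\pi$ refer to their product, and put
\[
G(m,s)=G_I(m,s)=\EE_\pi W(m+N_I,s+S_I),\qquad(m,s)\in\RR^2 .
\]

Call a law on $\{0,1,2,3\}$ \emph{split} if it is concentrated on $\{0,1\}$, or is log-concave and concentrated on $\{1,2,3\}$. Reference laws satisfy
\[
\pi(0)\pi(2)\le\eps\pi(1)^2,\qquad\pi(0)\pi(3)\le\eps\pi(1)\pi(2),\qquad\pi(1)\pi(3)\le\pi(2)^2 .
\]
Hence every limit of reference laws as $\eps\to0$ is split. Under a product of split laws, $N_I$ and $S_I$ are independent, because each block contributes to only one of them. Both have log-concave laws, being sums of independent log-concave variables.

\begin{lemma}\label{l-G}
Let $k$ be large and let the laws $\pi_i$, $i\in I$, be split. Then on $\ZZ^2$ the kernel $G$ has positive $2\times2$ minors and is strictly log-concave in each variable.
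\end{lemma}

\begin{proof}
The minors of $W$ are positive since $\theta>0$. As $N_I$ and $S_I$ are independent, two applications of Lemma \ref{l-est}(c) give the first assertion.

With $\Phi$ formed from $T=S_I$, we have
\[
\EE_\pi W(t,s+S_I)=W(t,s)\,\Phi(t-2B\theta s).
\]
The logarithm of this function has second derivative $-2a+O(1/k)<0$ in $t$. By Lemma \ref{l-est}(a), the logarithm of $\EE_\pi W(m+N_I,t)$ has second derivative at most $-2B\theta^2+B\theta^2<0$ in $t$. Convolve these two functions with the laws of $N_I$ and $S_I$, respectively, and use Lemma \ref{l-est}(c).
\end{proof}

\subsection{The Rayleigh Property}\label{s43}

\begin{proof}[Proof of Proposition \ref{p-key}\textup{(i)}]
By Lemma \ref{l-G} and compactness, the following inequalities hold for all small $\eps$, all $I$, and all $\pi_i$ in the closure of the set of reference laws:
\begin{equation}\label{e-minors}
\begin{aligned}
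G(0,0)G(2,0)&<G(1,0)^2,\\
G(1,s)G(0,s+1)&<G(0,s)G(1,s+1)&&(s=0,1),\\
G(0,s)G(0,s+2)&<G(0,s+1)^2&&(s=0,1,2).
\end{aligned}
\end{equation}
The odds ratio of two coordinates depends only on the field at the other coordinates. Since $Q$ has full support, it extends continuously to fields with values in $[0,\infty]$. By compactness it is enough to show that it is less than $1$ for each such field.

Suppose first that the two coordinates lie in different blocks, and let $I$ index the other $k-2$ blocks. Put $m=\one_{\{y=0\}}+\one_{\{y'=0\}}$ and
\[
K(y,y')=\eps^{m}\,G\big(m,(y-1)_++(y'-1)_+\big),\qquad0\le y,y'\le3 .
\]
The inequalities \eqref{e-minors} say that the adjacent $2\times2$ minors of the positive kernel $K$ are negative. Hence all its $2\times2$ minors are negative. Up to factors depending on only one of $x$ and $x'$, the joint law of the two coordinates is
\[
(x,x')\mapsto\sum_{y,y'}p(y-x)\,p'(y'-x')\,K(y,y').
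\]
Here each of $p,p'$ is the law of a sum of two independent Bernoulli variables, which represent the other coordinates of the block. By Lemma \ref{l-est}(c) the odds ratio is less than $1$.

Suppose next that the coordinates lie in the same block. Let $I$ index the other blocks, and put
\begin{equation}\label{e-b}
b_y=\eps^{\one_{\{y=0\}}}G\big(\one_{\{y=0\}},(y-1)_+\big),\qquad 0\le y\le3.
\end{equation}
We have $b_1b_3<b_2^2$ by \eqref{e-minors}. We also have $b_0b_2<b_1^2$ for small $\eps$, because these values of $G$ lie between positive constants depending only on $k$. It follows that $b_0b_3<b_1b_2$. Let the field give weights $1-q$ and $q$ to the two values of the third coordinate, and put $A_t=(1-q)b_t+qb_{t+1}$. The odds ratio is $A_0A_2/A_1^2$, and
\[
A_1^2-A_0A_2=(1-q)^2(b_1^2-b_0b_2)+q(1-q)(b_1b_2-b_0b_3)+q^2(b_2^2-b_1b_3)>0.\qedhere
\]
\end{proof}

\subsection{Correlations with the Extra Coordinate}\label{s44}

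Given a field, write $\rho_i=\rho(w_i)$ and $\tau_i=\tau(w_i)$. Under $\pi_i$ the odds that block $i$ is empty are $\eps\rho_i$. Given that it is not empty, $Y_i-1$ has law $\sigma_{w_i}$.

For $J\subseteq[k]$ let $\Phi_J$ be the function of Lemma \ref{l-est}(b) formed from the laws $\sigma_{w_i}$, $i\in J$. Put
\[
R_J(t)=\frac{\Phi_J(t-D)}{\Phi_J(t)}\in[e^{-2DC},1].
\]
Removing one block changes the exponent in $\Phi_J$ by $O(\theta)$ when $|t|\le D+1$. Thus
\begin{equation}\label{e-drop}
\Phi_{J\setminus\{i\}}(t)=(1+O(\theta))\,\Phi_J(t),\qquad|t|\le D+1 .
\end{equation}
Moreover $\log(R_J(0)/R_J(1))=\int_0^1\!\int_{u-D}^{u}(\log\Phi_J)''(t)\,dt\,du$, so Lemma \ref{l-est}(b) gives
\begin{equation}\label{e-shift}
\frac{R_J(0)}{R_J(1)}=1+D\theta\Big(\theta\sum_{i\in J}\tau_i+O(k^{-1/2})\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p-key}\textup{(ii)}]
Let $j$ lie in block $i_0$, and let $I=[k]\setminus\{i_0\}$. For a function $f$ of $(N,S)$ put
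\[
\av{f}_{m,s}=\frac{\EE_\pi(fW)(m+N_I,s+S_I)}{G(m,s)} .
\]
The conditional means of $h$ given $Y_{i_0}=0,1,2,3$ are $\av h_{1,0}$, $\av h_{0,0}$, $\av h_{0,1}$, $\av h_{0,2}$. Given $Y_{i_0}$, the variables $h$ and $X_j$ are independent. Given $X_j=x$, the law of $Y_{i_0}$ is proportional to $p(y-x)b_y$, with $p$ log-concave and $b$ as in \eqref{e-b}. This law increases stochastically with $x$. It therefore suffices to prove
\begin{equation}\label{e-chain}
\av h_{1,0}\ge\av h_{0,0}\ge\av h_{0,1}\ge\av h_{0,2}.
\end{equation}

Fix a large $k$, and suppose that \eqref{e-chain} fails along a sequence of fields with $\eps\to0$. We may assume that the reference laws converge, and their limits are split. We show that \eqref{e-chain} nevertheless holds for all but finitely many terms.

\medskip
\emph{Step 1: the last two inequalities.} Each of $h_0,h_1$ has the form $f=u(N)e^{-d\theta S}$ with $u\ge0$ and $d\ge D$. For $s\in[0,2]$, let $\EE$ be the expectation that defines $\av{\cdot}_{0,s}$, and let $\EE'$ be the same expectation reweighted by $f$. Then
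\begin{equation}\label{e-der}
\begin{split}
\frac{\partial}{\partial s}\log\av f_{0,s}&=-d\theta+\theta(\EE'N-\EE N)-2B\theta^2(\EE'S-\EE S)\\
&\le\theta\,(-8BC+\EE'N-\EE N),
\end{split}
\end{equation}
because $|\EE'S-\EE S|\le2k$ and $D=12BC$.

Suppose that in the limit $\PP_\pi(N_I\ge2)>0$. We apply \eqref{e-der} to the limit laws, with $f=h_1$. Under $\EE$, the law of $N$ given $S$ is the log-concave law of $N_I$ reweighted by $e^{-aN^2+tN}$, for some $t\in[0,2C]$. Under $\EE'$ it has the same form with some $t\in[0,2C+1]$, and it is conditioned on $N\ge2$. This conditioning raises the mode by at most $2$. So Lemma \ref{l-est}(a) yields
\[
\EE'N-\EE N\le(2C+1)B+2+2\sqrt B<8BC .
\]
Hence $\av{h_1}_{0,s}$ is strictly decreasing in $s$ in the limit. The coefficient of $h_1$ in \eqref{e-h} tends to infinity and $h_0$ is bounded, so the two inequalities hold eventually.

Suppose instead that in the limit $N_I\le1$ almost surely. Then the second largest of the numbers $\pi_i(0)$, $i\in I$, tends to zero. Therefore $\PP_\pi(N_I\ge2)=o(1)$ and $\PP_\pi(N_I\ge3)=o(\PP_\pi(N_I\ge2))$. The non-zero values of $h_0W$ and $h_1W$ lie between positive constants depending only on $k$. So $\EE'N\le2+o(1)$ for both $f=h_0$ and $f=h_1$, uniformly in $s$. By \eqref{e-der}, both $\av{h_0}_{0,s}$ and $\av{h_1}_{0,s}$ are eventually decreasing in $s$.

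\medskip
\emph{Step 2: the first inequality, when in the limit $\PP_\pi(N_I\ge1)>0$.} As in Step 1, it is enough to show that $\av{h_1}_{1,0}>\av{h_1}_{0,0}$ for the limit laws. Form $\Phi$ from $T=S_I$. In both averages the conditional mean of $h_1$ given $N=m$ is
\[
\psi(m)=\one_{\{m\ge2\}}\,e^{a(2m-1)}\,\frac{\Phi(m-D-1)}{\Phi(m)} .
\]
By Lemma \ref{l-est}(b), $\log\psi(m+1)-\log\psi(m)=2a+O(1/k)>0$ for $m\ge2$. Thus $\psi(0)=\psi(1)<\psi(2)<\cdots$.

The two laws of $N$ are proportional to $\PP_\pi(N_I=m-1)V(m)$ and $\PP_\pi(N_I=m)V(m)$, where $V(m)=e^{-am^2}\Phi(m)$. By log-concavity of the law of $N_I$, the first dominates the second stochastically. The first also charges a point $m\ge2$ above the support of the second. So the inequality is strict.

\medskip
\emph{Step 3: the first inequality, when in the limit $N_I=0$ almost surely.} Let $\lambda=\sum_{i\in I}\rho_i$, so that $\eps\lambda\to0$. Then $G(1,0)=(1+o(1))e^{-a}\Phi_I(1)$, and
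\[
\av{h_0}_{0,0}=R_I(0)+o(1),\qquad\av{h_0}_{1,0}=(1+D\theta\gamma)R_I(1)+o(1).
\]
In $\av{h_1}_{1,0}$ keep only the configurations with exactly one empty block in $I$. On these, $h_1W=e^{-D\theta S}W(1,S)$. With \eqref{e-drop} we obtain
\[
\av{h_1}_{1,0}\ge(1-o(1))\sum_{i\in I}\eps\rho_i\,\frac{\Phi_{I\setminus\{i\}}(1-D)}{\Phi_I(1)}\ge(1-O(\theta))\,\eps\lambda R_I(1).
\]
On the other hand $\PP_\pi(N_I\ge2)\le(\eps\lambda)^2$, so $\av{h_1}_{0,0}=o(\eps\lambda)$. Combining these estimates with \eqref{e-h} and \eqref{e-shift} gives
\[
\frac{\av h_{1,0}-\av h_{0,0}}{D\theta R_I(1)}\ge\gamma+(1-O(\theta))\frac{\theta\lambda}2-\theta\sum_{i\in I}\tau_i-O(k^{-1/2})-o(1).
\]
Let $\lambda'=\sum_{i\in I}\min(\rho_i,2)$, so that $\lambda'\le\lambda$ and $\theta\lambda'\le2C$. Lemma \ref{l-block} and the bound $\tau_i\le1$ give $\tau_i\le M+\frac12\min(\rho_i,2)$. Hence $\theta\sum_{i\in I}\tau_i\le CM+\theta\lambda'/2$. Since $\gamma=CM+1$, the right-hand side above is at least $1-O(k^{-1/2})-o(1)$. This is eventually positive.
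\end{proof}

\begin{proof}[Proof of Proposition \ref{p-key}\textup{(iii)}]
Take $z=z_*$ and $I=[k-1]$. Adding the last block raises $S$ by at most $2$, and it raises $B\theta^2S^2$ by at most $8BC\theta\le D\theta$. Therefore $\Phi_{[k]}(-D)\ge e^{-3D\theta}\Phi_I(-D)$, while $\Phi_{[k]}(0)\le\Phi_I(0)$. By \eqref{e-shift},
\begin{equation}\label{e-U}
\EE[h\mid\cU]=R_{[k]}(0)\ge R_I(1)\Big[1+D\theta\big(C\tau_*-3-O(k^{-1/2})\big)\Big].
\end{equation}

Each empty block carries a factor $\eps\rho_*$. As $\eps\to0$, the leading contribution to $Q^{z_*}(\cU^c)$ thus comes from $N=1$. The leading contributions to the integral of $h$ over $\cU^c$ come from $h_0$ on $\{N=1\}$ and from $h_1$ on $\{N=2\}$. Using \eqref{e-drop} we find
\begin{align*}
\lim_{\eps\to0}\EE[h\mid\cU^c]
&=\frac{k\rho_*(1+D\theta\gamma)\Phi_I(1-D)+\frac{D\theta^2}2\binom k2\rho_*^2\,\Phi_{[k-2]}(1-D)}{k\rho_*\Phi_I(1)}\\
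&=R_I(1)\Big[1+D\theta\Big(\gamma+\frac{C\rho_*}4+O(\theta)\Big)\Big].
\end{align*}
Finally, $\gamma=C\tau_*-C\rho_*/2+1$ and $C\rho_*=20$, so $\gamma+C\rho_*/4=C\tau_*-4$. Comparison with \eqref{e-U} proves (iii) for large $k$ and small $\eps$.
\end{proof}

\section{Negative Association Is Not a Property of Bounded Order}\label{s5}

In this section we prove Theorems \ref{t-order} and \ref{t-lor}. We first record two further properties of $Q$. We then couple two copies of a smallest measure that shares the relevant features of $Q$.

For a measure $\nu$ of full support and a non-trivial event $\cA$, write
\[
\delta_{\cA,z}(f)=\EE_{\nu^z}[f\mid\cA]-\EE_{\nu^z}[f\mid\cA^c]=\frac{\Cov_{\nu^z}(f,\one_\cA)}{\Var_{\nu^z}(\one_\cA)} .
\]

\subsection{Local Influences and the Lorentzian Property}\label{s51}

Identify configurations with subsets of $E$. For a configuration $x$ let $\Gamma(x)$ be the matrix indexed by $E\setminus x$ with entries
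\[
\Gamma(x)_{ii}=1,\qquad\Gamma(x)_{ij}=1-\frac{\nu(x\cup\{i,j\})\,\nu(x)}{\nu(x\cup\{i\})\,\nu(x\cup\{j\})}\quad(i\ne j).
\]
Consider the following properties of $\nu$. Both are unaffected by external fields.
\begin{itemize}
\item[(P1)] There is $c>0$ with the following property. Each $R\subseteq E$ with $|R|\le r$ lies in a set $\bar R\subseteq E$ such that $\delta_{\cA,z}(X_{\bar R})\ge c$ for all $z$ and all non-trivial increasing $\cA$ depending only on $R$.
\item[(P2)] The matrix $\Gamma(x)$ is positive definite for every $x$.
\end{itemize}

We will use the Efron-Stein inequality \cite{ES}: the variance of a function of independent variables is at most the sum of its expected variances in the individual variables.

\begin{lemma}\label{l-closed}
Each of \textup{(P1)} and \textup{(P2)} is preserved by conditioning, by products, and by reweighting with a function sufficiently close to $1$.
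\end{lemma}

\begin{proof}
For (P2), conditioning gives principal submatrices, products give direct sums, and positive definiteness is an open condition.

For (P1), conditioning is a limit of fields. Reweighting by $1+O(\eta)$ changes each $\delta_{\cA,z}(X_{\bar R})$ by $O(\eta)$, uniformly in $z$. For a product, let $\bar R=\bar R_1\cup\bar R_2$, where $\bar R_1,\bar R_2$ belong to the two parts of $R$. If $X',X''$ are the two independent groups of coordinates, then
\begin{align*}
\Cov(\one_\cA,X_{\bar R})&=\EE\Cov(\one_\cA,X_{\bar R_1}\mid X'')+\EE\Cov(\one_\cA,X_{\bar R_2}\mid X')\\
&\ge c\,\EE\Var(\one_\cA\mid X'')+c\,\EE\Var(\one_\cA\mid X')\ge c\Var(\one_\cA).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l-QP}
For large $k$ and small $\eps$, the measure $Q$ satisfies \textup{(P1)} and \textup{(P2)}.
\end{lemma}

\begin{proof}
(P1). Let $J$ index the at most $r$ blocks that meet $R$, and let $\bar R$ be their union. Put $T=X_{\bar R}=\sum_{i\in J}Y_i\in[0,3r]$. Under $Q^z$, the law of $Y_J=(Y_i)_{i\in J}$ is $\bigotimes_{i\in J}\pi_i$ reweighted by $G(N_J,S_J)$, where $G=G_{[k]\setminus J}$.

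We claim that there is an affine function $\ell$ such that $\log G-\ell$ oscillates by at most $5ar^2$ on $\{0,\dots,r\}\times\{0,\dots,2r\}$. By compactness it suffices to obtain the bound $4ar^2+O(\theta)$ for split laws. The function $\log G-\log W$ is the logarithm of a Laplace transform, so it is convex on $\RR^2$. Let $\ell$ be its tangent plane at the origin, and let $\Lambda=\log G-\log W-\ell\ge0$. By Lemma \ref{l-G}, $\log G$ is concave along the integer axes. Hence for integers $m,s$,
\[
\Lambda(2m,0)\le\Lambda(2m,0)+\Lambda(-2m,0)\le8am^2,
\]
and likewise $\Lambda(0,2s)\le8B\theta^2s^2$. Convexity gives $0\le\Lambda(m,s)\le4am^2+4B\theta^2s^2$. Adding $\log W=-am^2+O(\theta)$ proves the claim.

Thus the law of $Y_J$ is a product law reweighted by a function whose logarithm oscillates by at most $1/(20r)$. This reweighting changes any conditional mean of $T$ by at most $3r(e^{1/(20r)}-1)<1/4$.

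Under any product law on integers, an increasing event $\cH$ satisfies
\begin{equation}\label{e-russo}
\Cov(\one_\cH,T)\ge\Var(\one_\cH),
\end{equation}
where $T$ is the sum of the variables. For one variable this is clear, and the general case follows by the Efron-Stein inequality. In other words, the means of $T$ on $\cH$ and on $\cH^c$ differ by at least $1$. Consequently, for every increasing event $\cH$ determined by $Y_J$,
\[
\Cov_{Q^z}(\one_\cH,T)\ge\tfrac12\Var_{Q^z}(\one_\cH).
\]

Let $P$ be the uniform measure on $\{0,1\}^E$ with the field $z$ imposed. Write $\gtrsim$ for an inequality up to a positive factor that may depend on $k$ and $\eps$, but not on $z$ or on the event. Since $Q$ has full support, $Q^z/P$ is bounded above and below independently of $z$. Since $0\le T\le3r$, we get
\[
\Cov_{Q^z}(\one_\cH,T)\gtrsim\Var_P(\one_\cH)\gtrsim\Cov_P(\one_\cH,T).
\]

Now let $\cA$ be increasing and depend only on $R$, and put $f=Q^z(\cA\mid Y_J)=P(\cA\mid Y_J)$. Independent Bernoulli variables conditioned on their sum increase stochastically with that sum (see, e.g., \cite[Theorem 4.19]{BBL}). So $f$ is increasing in $Y_J$. Integrate the last display over the level sets $\cH=\{f>t\}$, $0<t<1$, and apply \eqref{e-russo} to $P$:
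\[
\Cov_{Q^z}(\one_\cA,T)\gtrsim\Cov_P(\one_\cA,T)\ge\Var_P(\one_\cA)\gtrsim\Var_{Q^z}(\one_\cA).
\]
This is (P1).

\smallskip
(P2). Fix $x$. Let $E_0$ be the union of its empty blocks, and let $E_1=E\setminus(x\cup E_0)$. For $i\neq j$, by \eqref{e-Q}, the number $1-\Gamma(x)_{ij}$ equals
\begin{itemize}
\item $e^{-2B\theta^2}$ if $i,j\in E_1$;
\item $e^{-\theta}$ if $i\in E_0$ and $j\in E_1$;
\item $e^{-2a}$ if $i,j$ lie in different empty blocks;
\item $\zeta=\eps W(N-1,S+1)W(N,S)/W(N-1,S)^2$ if they lie in the same empty block.
\end{itemize}
For small $\eps$ we have $0<\zeta<e^{-2a}$. Given a real vector $\xi$, let $s_0$ and $s_1$ be its sums over $E_0$ and $E_1$, and let $u_b$ be its sum over an empty block $b$. Then
\begin{align*}
\xi^{\mathsf T}\Gamma(x)\xi={}&(1-e^{-2a})s_0^2+2(1-e^{-\theta})s_0s_1+(1-e^{-2B\theta^2})s_1^2\\
&+(e^{-2a}-\zeta)\sum_bu_b^2+\zeta\sum_{i\in E_0}\xi_i^2+e^{-2B\theta^2}\sum_{i\in E_1}\xi_i^2 .
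\end{align*}
The first line is non-negative, because $(1-e^{-2a})(1-e^{-2B\theta^2})\ge aB\theta^2\ge\theta^2$ for large $k$. The second line is positive for $\xi\ne0$.
\end{proof}

By \cite[\S2]{BH}, a homogeneous polynomial of degree $d\ge2$ with non-negative coefficients is Lorentzian if and only if its support is M-convex and each of its derivatives of order $d-2$ has a Hessian with at most one positive eigenvalue.

\begin{lemma}\label{l-lor}
If $\nu$ satisfies \textup{(P2)}, then $z_0^dg_\nu(z/z_0)$ is Lorentzian for all large $d$.
\end{lemma}

\begin{proof}
The support consists of the lattice points of a box with a fixed coordinate sum, so it is M-convex. Each non-zero derivative of order $d-2$ is a positive multiple of
\[
\binom m2\nu(x)z_0^2+(m-1)z_0\sum_{i\notin x}\nu(x\cup\{i\})z_i+\sum_{\{i,j\}\subseteq E\setminus x}\nu(x\cup\{i,j\})z_iz_j
\]
for some $x$, where $m=d-|x|$ and the last sum is over pairs with $i\ne j$. The $(0,0)$ entry of the Hessian is positive. Its Schur complement is congruent to $-\Gamma(x)+m^{-1}\one\one^{\mathsf T}$, which is negative definite for large $d$.
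\end{proof}

\subsection{Coupling Two Copies}\label{s52}

Let $\mathcal C$ be the class of strictly Rayleigh measures that satisfy (P1) and (P2). It is closed under conditioning. Say that a function $\varphi$ \emph{passes the coordinate tests} for $\nu$ if $\delta_{\cA,z}(\varphi)\ge0$ for all $z$ and all events $\cA=\{X_j=1\}$. Call $\nu$ \emph{good} if every such $\varphi$ satisfies $\delta_{\cA,z}(\varphi)\ge0$ for all $z$ and all non-trivial increasing $\cA$.

By Proposition \ref{p-key} and Lemma \ref{l-QP}, the measure $Q$ lies in $\mathcal C$ and is not good; a witness is $\varphi=-h$. From now on let $\nu\in\mathcal C$ be a measure that is not good and has as few coordinates as possible. It has at least two coordinates. Let $c$ be its constant in the definition of the strict Rayleigh property.

\begin{lemma}\label{l-min}
If $\cA$ is a non-trivial increasing event not depending on $e$, then $\OR_{\nu^z}(X_e,\cA)\le e^{-c}$ for all $z$.
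\end{lemma}

\begin{proof}
Let $\nu_0=\nu(\,\cdot\mid X_e=0)$, which is good by minimality. Let $q(x)=\nu(x,1)/\nu(x,0)$, where the last argument is the value of $X_e$. For every non-trivial event $\cB$ not depending on $e$,
\[
\OR_{\nu^z}(X_e,\cB)=\frac{\EE_{\nu_0^z}[q\mid\cB]}{\EE_{\nu_0^z}[q\mid\cB^c]} .
\]
For $\cB=\{X_j=1\}$ this is at most $e^{-c}$. Hence $-q\exp(c\one_\cA)$ passes the coordinate tests for $\nu_0$. As $\nu_0$ is good, $e^c\,\EE_{\nu_0^z}[q\mid\cA]\le\EE_{\nu_0^z}[q\mid\cA^c]$.
\end{proof}

\begin{lemma}\label{l-holley}
There is a function $\varphi_0$ with $\delta_{\cA,z}(\varphi_0)\ge1$ for all $z$ and all non-trivial increasing $\cA$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ such that $K\nu(x\vee y)\nu(x\wedge y)\ge2\nu(x)\nu(y)$ for all $x,y$, and put $\varphi_0(x)=K^{|x|}$. Let $\nu_1=\nu^z$, and let $\nu_2$ be $\nu^z$ reweighted by $\varphi_0\,2^{-\one_\cA}$. Then
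\[
\nu_2(x\vee y)\,\nu_1(x\wedge y)\ge\nu_2(x)\,\nu_1(y)\quad\text{for all }x,y .
\]
Indeed, equality holds if $y\le x$, and otherwise $|x\vee y|\ge|x|+1$. By Holley's theorem \cite{Hol}, this condition implies that $\nu_2$ dominates $\nu_1$ stochastically. The inequality $\nu_2(\cA)\ge\nu_1(\cA)$ says that $\EE_{\nu^z}[\varphi_0\mid\cA]\ge2\,\EE_{\nu^z}[\varphi_0\mid\cA^c]$. Since $\varphi_0\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-order}]
Let $\varphi$ witness that $\nu$ is not good. For non-trivial increasing $\cA$ put
\[
t(\cA,z)=\frac{\delta_{\cA,z}(\varphi)}{\delta_{\cA,z}(\varphi_0)} .
\]
These numbers are bounded, and their infimum is negative. Rescale $\varphi$ so that the infimum is $-1$. Note that $t(\cA,z)\ge0$ when $\cA=\{X_j=1\}$. On two disjoint copies of the ground set of $\nu$ define
\begin{gather*}
u(x,x')=\varphi(x)\varphi_0(x')+\varphi_0(x)\varphi(x')+\tfrac32\varphi_0(x)\varphi_0(x'),\\
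\mu(x,x')\propto\nu(x)\nu(x')\big(1-\eta u(x,x')\big),
\end{gather*}
where $\eta>0$ is small. The constants in $O(\eta)$ below do not depend on fields or events. By Lemma \ref{l-closed}, $\mu$ satisfies (P1) and (P2).

\medskip
\emph{Step 1: events in different copies.} Let $\cA$ and $\cA'$ be non-trivial increasing events in the first and second copy. Expanding the logarithms of the four probabilities in the odds ratio gives
\begin{multline}\label{e-cross}
\log\OR_{\mu^{(z,z')}}(\cA,\cA')\\
=-\eta\,\delta_{\cA,z}(\varphi_0)\,\delta_{\cA',z'}(\varphi_0)\Big(t(\cA,z)+t(\cA',z')+\tfrac32\Big)+O(\eta^2).
\end{multline}
If one of the events is a single coordinate, the main term is at most $-\eta/2$. So for small $\eta$, each coordinate is negatively correlated with every increasing event of the other copy, under all fields.

On the other hand, choose $\cA^\circ$ and $z^\circ$ with $t(\cA^\circ,z^\circ)<-3/4$. By \eqref{e-cross}, for small $\eta$ the two copies of $\cA^\circ$ are strictly positively correlated under $\mu^{(z^\circ,z^\circ)}$. This measure is therefore not NA. Since NA$_r$+ is unaffected by fields, it remains to show that $\mu$ is NA$_r$+.

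\medskip
\emph{Step 2: $\mu$ is NA$_1$+.} By symmetry let $e$ belong to the first copy. Let $\cA$ be an increasing event in both copies that does not depend on $e$, and let $\cA_{x'}$ denote its section at $x'$. Fix fields and write $P=\mu^{(z,z')}$. Put
\[
\alpha(x')=\nu^z(\cA_{x'}\mid X_e=0),\qquad\alpha_b(x')=P(\cA\mid X_e=b,\,X'=x'),\qquad V=\alpha(1-\alpha).
\]
The function $\alpha$ is increasing. Given $X'=x'$, the first copy has law $\nu^z$ reweighted by $1+O(\eta)$.

If $\cA_{x'}$ is trivial, then $\alpha_0=\alpha_1=\alpha$ and $V=0$ at $x'$. Otherwise the odds $\alpha_0/(1-\alpha_0)$ are $1+O(\eta)$ times the odds of $\alpha$. By Lemma \ref{l-min}, the odds of $\alpha_1$ are at most $e^{-c/2}$ times those of $\alpha$ when $\eta$ is small. In both cases
\[
\alpha_0\ge\alpha-O(\eta)V,\qquad\alpha_1\le\alpha-c'V,\qquad\text{where }c'=1-e^{-c/2}.
\]
Let $P_b$ be the law of $X'$ given $X_e=b$. By Step 1, $P_0$ dominates $P_1$ stochastically. Also $P_0\le2P_1$ pointwise when $\eta$ is small. Hence, for small $\eta$,
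\begin{align*}
P(\cA\mid X_e=1)=P_1(\alpha_1)&\le P_1(\alpha)-c'P_1(V)\le P_0(\alpha)-\tfrac{c'}2P_0(V)\\
&\le P_0(\alpha_0)=P(\cA\mid X_e=0).
\end{align*}

\medskip
\emph{Step 3: $\mu$ is NA$_r$+.} Let $|R|\le r$, and let $f$ be increasing and not depend on $R$. It suffices to treat $f'=\one_\cA$, with $\cA$ increasing and depending only on $R$. We apply Lemma \ref{l-fm} to $\mu$ with an arbitrary field imposed.

Condition (i) follows from Step 2, since conditionings are limits of fields. For (ii), condition on $R_0\subsetneq R$. If $\cA$ becomes trivial, any remaining coordinate of $R$ will do. Otherwise (P1) for the conditioned measure gives a coordinate $j\notin R_0$ with $\Cov(\one_\cA,X_j)>0$. By Step 2 this $j$ must lie in $R$. Lemma \ref{l-fm} now gives $\Cov(f,\one_\cA)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lor}]
The measure just constructed satisfies (P2). The measure \eqref{e-mu} is a small reweighting of the product of $Q^{z_*}$ with a fair coin. By Lemmas \ref{l-closed} and \ref{l-QP}, it too satisfies (P2) when $\eta$ is small. Apply Lemma \ref{l-lor}.
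\end{proof}

\begin{remark}
The measure \eqref{e-mu} has $3k+1$ coordinates, with $k$ very large, and we have not tried to optimize the constants. The measure in Theorem \ref{t-order} is less explicit, because $\nu$ was chosen by minimality. We do not know the least number of coordinates on which a Rayleigh measure can fail to be negatively associated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBL}
J.~Borcea, P.~Br\"and\'en, T.~M.~Liggett, {\em Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. {\bf 22} (2009), 521--567.

\bibitem{BH}
P.~Br\"and\'en, J.~Huh, {\em Lorentzian polynomials}, Ann. of Math. (2) {\bf 192} (2020), 821--891.

\bibitem{Chan}
S.~H.~Chan, {\em Normalized matching property for competing urn models}, arXiv:2509.06273.

\bibitem{CR}
R.~A.~\c{C}i\c{c}eksiz, M.~Ravichandran, {\em Negative correlations for forests and the $q<1$ random cluster model}, arXiv:2610.00549.

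\bibitem{DJR}
D.~Dubhashi, J.~Jonasson, D.~Ranjan, {\em Positive influence and negative dependence}, Combin. Probab. Comput. {\bf 16} (2007), 29--41.

\bibitem{DR}
D.~Dubhashi, D.~Ranjan, {\em Balls and bins: a study in negative dependence}, Random Structures Algorithms {\bf 13} (1998), 99--124.

\bibitem{ES}
B.~Efron, C.~Stein, {\em The jackknife estimate of variance}, Ann. Statist. {\bf 9} (1981), 586--596.

\bibitem{FM}
T.~Feder, M.~Mihail, {\em Balanced matroids}, Proc. 24th ACM Symposium on Theory of Computing (1992), 26--38.

\bibitem{FKG}
C.~M.~Fortuin, P.~W.~Kasteleyn, J.~Ginibre, {\em Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. {\bf 22} (1971), 89--103.

\bibitem{Hol}
R.~Holley, {\em Remarks on the FKG inequalities}, Comm. Math. Phys. {\bf 36} (1974), 227--231.

\bibitem{KN}
J.~Kahn, M.~Neiman, {\em Negative correlation and log-concavity}, Random Structures Algorithms {\bf 37} (2010), 367--388. Statements are numbered as in arXiv:0712.3507.

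\bibitem{Kar}
S.~Karlin, Total Positivity, Vol.~I. Stanford Univ. Press, Stanford, CA, 1968.

\bibitem{P}
R.~Pemantle, {\em Towards a theory of negative dependence}, J. Math. Phys. {\bf 41} (2000), 1371--1390.

\bibitem{SH}
Y.~Su, T.~Hu, {\em Full negative regression dependence: counterexamples for tail dependence and negative association}, arXiv:2609.23313.

\bibitem{TZ}
P.~Tang, Z.~Zhang, {\em Negative correlation for the random-cluster model below one on high-degree regular graphs}, arXiv:2609.11578.

\end{thebibliography}

\end{document}
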